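# Three variables beyond monotonicity, and what they cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonopoulos, Hunter, Raza and Worrell proved that monadic first-order logic over $(\mathbb R,<,+1)$ has the 3-variable property. Fortin extended this to linear orders with interval-preserving relations. We prove the property for a strictly larger class, and determine exactly which families of continuous real functions have it. We also determine the cost of the translation over $(\mathbb R,<,+1)$: quantifier rank grows by at most one, but size grows in the worst case by a tower of exponentials of linear height. The same tower gap separates $k+1$ from $k$ variables for every $k\ge3$, also on finite words.

## 1. Introduction

We use the conventions of [AHRW]. Formulas are built with $\neg,\wedge,\exists$ and may contain monadic predicate variables. Function symbols occur only in atoms $y=f(x)$, so they are treated as binary relations. Equivalence over a class $\mathcal C$ means equivalence in all its structures under all interpretations of the predicate variables.

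$\mathrm{FO}^k$ consists of the formulas with at most $k$ variables. The class $\mathcal C$ has the *$k$-variable property* if every formula with at most $k$ free variables is equivalent over $\mathcal C$ to one in $\mathrm{FO}^k$. *Rank* means quantifier rank, and *size* is the number of nodes in the syntax tree. Put $\mathrm{tow}(0)=1$ and $\mathrm{tow}(h+1)=2^{\mathrm{tow}(h)}$. Logarithms are binary.

### Previous results

Linear orders have the 3-variable property [P, IK]. So does $(\mathbb R,<,+1)$, by [AHRW], whose game argument turns rank $q$ into rank $4q+2$. That paper asks about richer classes of functions and about succinctness.

The strongest extension I know is Fortin's [F]. A binary relation is *interval-preserving* if the image of every convex set is convex within the range, and the preimage of every convex set is convex within the domain. Fortin proved the 3-variable property for linear orders with any family of such relations. This covers monotone functions and, by splitting into finitely many pieces, polynomials.

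On succinctness, Grohe and Schweikardt [GS] proved an exponential gap between $\mathrm{FO}^4$ and $\mathrm{FO}^3$ on unlabelled finite linear orders. Uezato and Nakamura [UN] recently proved an exponential gap between $\mathrm{FO}^3$ and $\mathrm{FO}^2$ on general structures. Berkholz and Chen [BC, §1.2] record as open whether first-order logic is even exponentially more succinct than $\mathrm{FO}^k$ when $k\ge4$.

### New results

Fix a class $\mathcal C$ of linearly ordered structures. A *unary formula* is an $\mathrm{FO}^3$ formula with at most one free variable. The *rows* of a formula $R(x,y)$ are the sets $R(a,\cdot)$, and its *columns* are the sets $R(\cdot,b)$. A set $W$ *alternates at most $N$ times on $V$* if membership in $W$ changes at most $N$ times along every finite increasing sequence in $V$.

**Definition.** An $\mathrm{FO}^3$ formula $R(x,y)$ is *tame* if there are a number $N$ and finitely many unary formulas, called *pieces*, such that in every structure of $\mathcal C$, under every interpretation of the predicate variables:

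* the rows of $R$ form a chain under inclusion (equivalently, the columns do);
* the pieces partition the domain, and every row and column alternates at most $N$ times on each piece.

**Theorem 1.** *Suppose all relation symbols of $\mathcal C$ are unary or binary, and each binary one is equivalent to a Boolean combination of unary and tame formulas. Then so is every first-order formula. In particular, $\mathcal C$ has the $k$-variable property for every $k\ge3$.*

This contains Fortin's theorem (Section 3). It also covers $x\mapsto x+2\sin x$, which is not even definable from interval-preserving relations and unary predicates (Proposition 7). For continuous functions it reaches the exact boundary.

**Theorem 2.** *For any family $\mathcal F$ of continuous functions $\mathbb R\to\mathbb R$, the following are equivalent.*

1. *$(\mathbb R,<,\mathcal F)$ has the 3-variable property.*
2. *It has the $k$-variable property for some $k\ge2$.*
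3. *For each $f\in\mathcal F$ there is $N$ such that every level set $f^{-1}(b)$ has at most $N$ connected components.*

Thus $(\mathbb R,<,+1,x+2\sin x)$ has the 3-variable property, whereas no number of variables suffices for $\sin x$ or for $x+\sin(x^2)$.

**Theorem 3.** *Let $\varphi$ have rank $q$ and at most three free variables. Over $(\mathbb R,<,+1)$ it has an $\mathrm{FO}^3$ equivalent of rank at most $q+1$, and $q+1$ cannot in general be replaced by $q$. Over linear orders with interval-preserving relations, rank $q+2$ suffices.*

**Theorem 4.** *Work over $(\mathbb R,<,+1)$, or over finite words.*

* *(a) Every formula of size $n$ with at most three free variables has an $\mathrm{FO}^3$ equivalent of size $\mathrm{tow}(O(n))$.*
* *(b) For every fixed $k\ge3$ there are $\mathrm{FO}^{k+1}$ sentences $\Phi_h$ of size $O(h)$ such that, for large $h$, every equivalent $\mathrm{FO}^k$ sentence has size at least $\mathrm{tow}(h-2)$.*

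*The sentence $\Phi_h$ uses only $<$ and $O(h)$ predicates. With a fixed finite set of predicates, (b) holds for sentences of size $O(h^2)$.*

The conjunction of $\Phi_h$ with the axioms of linear order is logically equivalent to an $\mathrm{FO}^3$ sentence. So the gap also holds over all structures, which answers the question in [BC]. We make no claim about unlabelled orders.

## 2. Proof of Theorem 1

An $\mathrm{FO}^3$ formula with at most two free variables stays in $\mathrm{FO}^3$, with the same rank and size, when those variables are renamed or identified. Indeed, each quantified subformula has at most two free variables, so a third name is always available. We use this freely.

Tame formulas are closed under negation and under exchanging their arguments. The order is tame, and equality is a Boolean combination of order atoms.

Call a set $W$ an *$R$-upset* if $a\in W$ and $R(a,\cdot)\subseteq R(a',\cdot)$ imply $a'\in W$.

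**Lemma 5.** *If $R$ is tame with bound $N$, every $R$-upset alternates at most $N$ times on each piece.*

*Proof.* Take a finite set that meets both the upset $W$ and its complement. Among its elements, choose $a\in W$ with the smallest row and $a'\notin W$ with the largest row. Since $W$ is an upset, some $b$ satisfies $R(a,b)\wedge\neg R(a',b)$. The column of $b$ agrees with $W$ on the finite set. ∎

A *cut formula* is a tame formula all of whose rows are final segments of the order. The next lemma is the main step.

**Lemma 6.** *Every tame formula $R(x,z)$ is equivalent to a Boolean combination of unary formulas and cut formulas $C(x,z)$.*

*Proof.* Let $N$ be the bound for $R$. It suffices to express $R(x,z)$ for $z$ in one fixed piece $V$.

The *blocks* of an element $a$ are the maximal convex subsets of $(V,<)$ on which $R(a,\cdot)$ is constant. There are at most $N+1$ of them. Number them $1,2,\dots$ from the left, and for $z\in V$ let $\iota(a,z)$ be the number of the block containing $z$.

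Let $C_i(x,z)$ say that there are $z_1<\dots<z_i\le z$ in $V$ on which the truth values of $R(x,z_j)$ alternate. This is in $\mathrm{FO}^3$: keep $x$ fixed and reuse the other two variables. The rows of $C_i$ are final segments, and for $z\in V$,
$$C_i(a,z)\iff \iota(a,z)\ge i .$$
For $z\in V$, the value of $R(x,z)$ is determined by $\iota(x,z)$ and by the value on the first block. The latter is given by the unary formula $\exists z\,(V(z)\wedge\neg C_2(x,z)\wedge R(x,z))$. So it remains to find pieces on which the columns of the $C_i$ alternate boundedly often.

*The new pieces.* Write $z\preceq z'$ for $\forall x\,(R(x,z)\to R(x,z'))$. This is a total preorder. For $z\in V$ put
$$T^+(z)=\{z'\in V:z\preceq z'\},\qquad T^-(z)=\{z'\in V:z'\preceq z\},$$
$$K^\pm(a,z)=\{\iota(a,z'):z'\in T^\pm(z)\}.$$
For fixed $a$ and a fixed sign, the sets $K^\pm(a,z)$, $z\in V$, form a chain of subsets of $\{1,\dots,N+1\}$. Define the *colour* of $a$ to consist of these two chains and the old piece containing $a$.

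There are finitely many colours, and each is defined by a unary formula. Indeed, "$i\in K^+(x,z)$" is the $\mathrm{FO}^3$ formula
$$\exists y\,\big(V(y)\wedge z\preceq y\wedge C_i(x,y)\wedge\neg C_{i+1}(x,y)\big),$$
and similarly for $K^-$. Quantifying $z$ over $V$ in a Boolean combination of these formulas expresses that a given set occurs in a chain. The colour classes are the new pieces.

*The alternation bound.* Fix $z\in V$. Give $a$ the sign $+$ if $R(a,z)$ holds and the sign $-$ otherwise. With this sign, $R(a,\cdot)$ is constant on $T^\pm(z)$, a set which contains $z$. The blocks of $a$ partition $T^\pm(z)$ into $\kappa(a):=|K^\pm(a,z)|$ classes.

Suppose $a,a'$ have the same sign and $R(a,\cdot)\subseteq R(a',\cdot)$. For the sign $+$, two points of $T^+(z)$ share a block exactly when all points of $V$ between them lie in the row. Hence the partition for $a$ refines the partition for $a'$. For the sign $-$, the partition for $a'$ refines the one for $a$. This has two consequences.

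First, for $1\le j\le N+1$, the set
$$\{a: a\text{ has sign}+\text{ and }\kappa(a)\le j\}$$
is an $R$-upset, and the corresponding set for the sign $-$ is the complement of one. By Lemma 5, the pair consisting of the sign and $\kappa$ changes at most $2N(N+1)$ times along any increasing sequence in a colour class.

Second, if $a,a'$ have the same colour, sign and value of $\kappa$, then $\iota(a,z)=\iota(a',z)$. To see this, note that their rows are comparable, so one partition refines the other. The partitions have equally many classes, so they coincide. Say $z$ lies in the $j$-th class from the left. The sets $K^\pm(a,z)$ and $K^\pm(a',z)$ have the same size and belong to the same chain, so they are equal. Both block numbers are the $j$-th smallest element of this set.

Thus for $z\in V$ the column $C_i(\cdot,z)$ alternates at most $2N(N+1)$ times on each colour class. For arbitrary $z$, the column is the union of the chain of columns $C_i(\cdot,z')$ with $z'\in V$, $z'\le z$. It is therefore empty or agrees on each finite set with one of those columns, and the same bound holds. ∎

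We now eliminate quantifiers using the Helly property of intervals, an idea also used by Simon [Si] and Fortin [F].

*Proof of Theorem 1.* We use induction on formulas. Only $\exists z$ needs an argument. Apply Lemma 6 to each tame formula involving $z$, with $z$ as its second argument. Pass to disjunctive normal form, distribute the quantifier, and move out the conjuncts not involving $z$. We are left with formulas
$$\exists z\,\Big(U(z)\wedge\bigwedge_i C_i(x_i,z)\wedge\bigwedge_j\neg C'_j(y_j,z)\Big),\tag{1}$$
where $U$ is unary and the $C_i,C'_j$ are cut formulas. The variables $x_i,y_j$ need not be distinct.

Among finitely many final segments one is smallest, and likewise for initial segments. So (1) is equivalent to
$$\bigwedge_{i,j}\exists z\,\big(U(z)\wedge C_i(x_i,z)\wedge\neg C'_j(y_j,z)\big).\tag{2}$$
If either list is empty, omit its index and its conjunct.

Each conjunct of (2) is in $\mathrm{FO}^3$. It is either unary or has the form
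$$E(x,y)=\exists z\,\big(U(z)\wedge C(x,z)\wedge\neg C'(y,z)\big).$$
If $C(a,\cdot)\subseteq C(a',\cdot)$, then $E(a,\cdot)\subseteq E(a',\cdot)$. Hence the rows of $E$ form a chain and its columns are $C$-upsets. Similarly, its rows are complements of $C'$-upsets. By Lemma 5, $E$ is tame for the common refinement of the pieces of $C$ and $C'$. This completes the induction.

Finally, for $k\ge3$, a Boolean combination of unary and tame formulas with at most $k$ free variables can be written with $k$ variables. ∎

## 3. Quantifier rank, and comparison with Fortin's theorem

Call an $\mathrm{FO}^3$ formula $R(x,y)$ a *staircase* if its truth value is monotone in each argument, in directions fixed throughout $\mathcal C$. Staircases are tame and closed under negation.

Let $R$ be interval-preserving. Then $R(x,y)$ holds if and only if $x$ is in the domain of $R$, $y$ is in its range, and the four formulas
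$$\exists x'\,\big(x'\mathrel{\lhd_1}x\wedge\exists y'\,(y'\mathrel{\lhd_2}y\wedge R(x',y'))\big),\qquad \lhd_1,\lhd_2\in\{\le,\ge\},\tag{3}$$
all hold. Necessity is clear. For sufficiency, the preimage of $(-\infty,y]$ contains a point $\le x$ and a point $\ge x$, so it contains $x$. The same holds for $[y,\infty)$. Thus the row of $x$ contains a point $\le y$ and a point $\ge y$, so it contains $y$.

The formulas (3) can be written with three variables and are staircases of rank 2. Hence Theorem 1 contains Fortin's theorem.

*Proof of Theorem 3.* Suppose all atoms are Boolean combinations of unary formulas and staircases of rank at most $c$. Each staircase, or its negation, is already a cut formula, so Lemma 6 is not needed. If $C$ and $C'$ are staircases, so is $E$. Each application of (2) adds at most one to the rank. Therefore:

> $(*)$ Every formula of rank $q$ is equivalent to a Boolean combination of unary formulas and staircases of rank at most $q+c$.

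For interval-preserving relations we can take $c=2$, by (3). For $+1$ we can take $c=1$, because $y=x+1$ is the conjunction of the staircases $\exists z\,(z=x+1\wedge z\le y)$ and $\exists z\,(z=x+1\wedge z\ge y)$.

To see that the extra quantifier is needed, consider the rank-1 formula
$$\exists z\,(x<z<y\wedge P(z)\wedge z\ne w+1)$$
at $(w,x,y)=(0,\,0.8,\,1.2)$. It is false for $P=\{0.7,\,1,\,1.3\}$ and becomes true when $0.9$ is added to $P$.

However, the same atomic types are realised over each pair of parameters before and after this change. Over $(x,y)$, $(w,x)$ and $(w,y)$, the new type of $0.9$ was already realised by $1$, $1.3$ and $0.7$ respectively. Its old type is still realised by $0.95$. So no $\mathrm{FO}^3$ formula of rank 1 detects the change. ∎

*Proof of Theorem 4(a).* In the translation just given, the atoms have translations of constant size. A Boolean combination of size $S$ has a disjunctive normal form with at most $2^S$ terms, each of size $O(S)$. Step (2) turns a term into a formula of size $O(S^3)$. So each of the at most $n$ construction steps takes size $S$ to at most $2^{O(S)}$. ∎

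**Proposition 7.** *The graph of $f(x)=x+2\sin x$ is not first-order definable in any expansion of $(\mathbb R,<)$ by unary predicates and interval-preserving relations.*

*Proof.* Otherwise, by $(*)$, the graph is a finite union of sets $G$, each defined by a conjunction of unary formulas and staircases.

The function $f$ strictly decreases on each interval $[2\pi/3,4\pi/3]+2\pi n$. Hence some $G$ contains two points over each of infinitely many of these intervals with $n\ge0$. Since $f(x)\to\infty$, this $G$ contains points $(x_i,y_i)$ with $x_1<x_2<x_3$ and $y_2<y_1<y_3$.

We claim that $(x_2,y_1)\in G$. The unary conditions hold there. A staircase of $G$ that is nondecreasing in $y$ holds there because it holds at $(x_2,y_2)$. One that is nonincreasing in $y$ holds at $(x_1,y_1)$ and $(x_3,y_1)$, and hence at $(x_2,y_1)$. This proves the claim, which contradicts $f(x_2)=y_2$. ∎

## 4. Proof of Theorem 2

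The implication 1 ⇒ 2 is trivial.

**3 ⇒ 1.** Let $f\in\mathcal F$ have bound $N$, and let $I$ be an initial segment of $\mathbb R$. Suppose $x_0<\dots<x_M$, with $M\ge1$, lie alternately inside and outside $f^{-1}(I)$. Choose $b$ strictly above those values $f(x_i)$ that lie in $I$ and strictly below the others. Each interval $(x_i,x_{i+1})$ meets $f^{-1}(b)$, and no $x_i$ lies in $f^{-1}(b)$. Hence $M\le N$.

So the columns of the $\mathrm{FO}^3$ formulas $f(x)<y$ and $f(x)\le y$ alternate at most $N$ times. Their rows are final segments, so both are tame. The graph of $f$ is their difference, and Theorem 1 applies.

**2 ⇒ 3.** Suppose some $f\in\mathcal F$ violates condition 3, and fix $k\ge2$. We code arbitrary $k$-ary relations by unary predicates, in the spirit of [BS]. Let $\varphi(y_1,\dots,y_k)$ say:

> there are $x_1,\dots,x_k\in P$ with $f(x_i)=y_i$ for all $i$, and with no point of $Q$ between any two of them.

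Given $m$, put $M=m^k$. Choose $u_0<\dots<u_{2M}$ in distinct components of one level set $f^{-1}(b)$, and let $Q$ be the set of these points. Each gap $(u_i,u_{i+1})$ contains a point where $f\ne b$. For at least $M$ gaps these values lie on the same side of $b$. By the intermediate value theorem, the images of those gaps contain a common nonempty open interval.

Choose disjoint $m$-element subsets $Y_1,\dots,Y_k$ of that interval. Index $M$ of those gaps by the tuples in $Y=Y_1\times\dots\times Y_k$. For $H\subseteq Y$, form $P$ as follows: for each $\bar y\in H$, include one preimage of each $y_i$ from the gap indexed by $\bar y$. Then $\varphi$ defines exactly $H$ on $Y$. So, as $P$ varies, $\varphi$ defines $2^{m^k}$ subsets of $Y$.

On the other hand, a fixed $\mathrm{FO}^k$ formula is a Boolean combination of some number $s$ of atoms and quantified formulas. Each of them either does not depend on the predicates or has at most $k-1$ free variables. The formula therefore defines at most $2^{sm^{k-1}}$ subsets of $Y$. Taking $m>s$ shows that it is not equivalent to $\varphi$. ∎

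## 5. A size lower bound for $k$ variables

We first prove a lower bound on finite structures with arbitrary built-in relations. It adapts the planted-clique and sensitivity method of Rossman [R], developed further in [LRR] and applied to hypergraphs by Amano [Am]. To separate $k$ from exactly $k+1$ variables, we let each element represent $r$ vertices and track information only at $(k-1)$-tuples.

Fix $k\ge3$. Choose $r\ge2$ with $(kr+1)(k+1)(1-1/k)^r\le 1/2$. Put $d=kr$, let $\mathcal E$ be the set of $r$-element subsets of $[d]=\{1,\dots,d\}$, and define
$$t=|\mathcal E|,\qquad \sigma=\binom{(k-1)r}{r},\qquad \Lambda=(k+1)\sigma,\qquad\beta=\frac{d+1}{t}.$$
Since $\binom wr/\binom dr\le(w/d)^r$ for $0\le w\le d$, we have $\beta\Lambda\le1/2$.

Let $D$ be a set of size $m$. An *edge* is a pair $(e,c)$ with $e\in\mathcal E$ and $c\in D^e$. An *input* is a set $X$ of edges, also viewed as a vector of bits. For $a\in D^d$ and $S\subseteq\mathcal E$, put
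$$A_S(a)=\{(e,a|_e):e\in S\}.$$
Call $a$ a *clique* of $X$ if $A_{\mathcal E}(a)\subseteq X$. A *host* is any finite relational structure whose universe contains all the edges.

**Proposition 8.** *The following holds for all large $m$. Let $\mathfrak H$ be a host with at most $m^{r+1/(4k)}$ elements. Let $\psi$ be an $\mathrm{FO}^k$ sentence such that, for every input $X$, $(\mathfrak H,X)\models\psi$ if and only if $X$ has a clique. Then $\psi$ has size greater than $\sqrt{\log m}$.*

We use one external result. A *$\delta$-restriction* independently leaves each Boolean variable free with probability $\delta$, and otherwise gives it a uniformly random value.

**Switching lemma** (Håstad [H]; see [O, §4.4]). *If $g$ has a disjunctive normal form of width at most $w$, then with probability at least $1-(5\delta w)^\ell$ its $\delta$-restriction has a decision tree of depth at most $\ell$.*

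*Proof of Proposition 8.* Suppose $\psi$ has size $s\le\sqrt{\log m}$. Identify the universe with $[n]$. All asymptotic estimates below are uniform in $\mathfrak H$ and $\psi$.

List the quantified subformulas of $\psi$ as $\exists x_{i_u}\chi_u$ for $1\le u\le q$, inner ones first. For $b\in[n]^{k-1}$ and $c\in[n]$, let $\chi_u[b,c]$ be the truth value of $\chi_u$ when $x_{i_u}=c$ and the other variables receive $b$ in order. Let $w_u(b)$ be the least $c$ for which this is true, or $n+1$ if there is none. These are functions of the input, and so are
$$F_b^u=\big(X(b_1),\dots,X(b_{k-1}),w_1(b),\dots,w_u(b)\big),\qquad F_b=F_b^q .$$

Call a set $A$ of edges *essential* for a function $F$ at $X$ if, after the bits outside $A$ are fixed as in $X$, the function depends on every bit in $A$.

From now on let $X$ contain each edge independently with probability $p=m^{-\beta}$.

**Step 1. For each $b$ and each $1\le j\le\Lambda$, the expected number of $j$-element sets essential for $F_b$ at $X$ is at most $m^{1/2+o(1)}$.**

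Put $\ell=\lceil\log^2m\rceil$ and $\delta=1/(10s\ell)$. Generate $X$ in three stages:

1. Set each bit to $0$ independently with probability $1-2p$.
2. Apply $q$ successive $\delta$-restrictions to the remaining bits. Let $Z$ be the set of bits still free.
3. Give the bits of $Z$ uniformly random values.

This produces the correct distribution. Each bit belongs to $Z$ with probability $\theta=2p\delta^q\ge p\,m^{-o(1)}$.

We claim that, except with probability $sn^k2^{-\ell}$, the following holds for every $u$: after the $u$-th restriction, all $n^k$ tests "$w_u(b)\le c$" have decision trees of depth at most $\ell$. Suppose this holds for the earlier indices. Each $\chi_u[b,c]$ is a Boolean combination of at most $s$ atoms and earlier tests, so it has a decision tree of depth at most $s\ell$. Each new test is a disjunction of such functions, so it has a disjunctive normal form of width at most $s\ell$. The switching lemma and a union bound prove the claim.

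In that event, binary search gives each restricted $F_b$ a decision tree of depth at most
$$\Delta=k+s\ell\lceil\log(n+1)\rceil=m^{o(1)}.$$

A function with a decision tree of depth $\Delta$ has at most $(2^j\Delta)^j$ essential $j$-sets at any input. Indeed, let $A$ be essential and $A'\subsetneq A$. Consider the $2^{|A'|}$ inputs obtained by varying the bits of $A'$. The tree must query a bit of $A\setminus A'$ on one of them, since otherwise the function restricted to $A$ would depend only on $A'$. Thus $A$ can be built one element at a time, with at most $2^j\Delta$ choices at each step.

Whether $A$ is essential at $X$ depends only on the bits outside $A$. It is therefore independent of the event $A\subseteq Z$. Counting the essential sets contained in $Z$ gives
$$\theta^j\cdot\mathbb E[\text{number of essential $j$-sets}]\le(2^j\Delta)^j+n^j\,sn^k2^{-\ell}=m^{o(1)}.$$
Since $p^{-j}\le m^{\beta\Lambda}\le m^{1/2}$, Step 1 follows.

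**Step 2. Planting a clique.**

Call $S\subseteq\mathcal E$ *small* if $|\bigcup S|\le(k-1)r$. A small set has at most $\sigma$ members, and $\mathcal E$ is not small. Choose $a\in D^d$ uniformly and independently of $X$. With probability $1-o(1)$, both of the following hold.

* **(I)** If $|S|\le\Lambda$ and $A_S(a)$ is essential at $X$ for some $F_b$, then $S$ is small.
* **(II)** The only clique of $X\cup A_{\mathcal E}(a)$ is $a$.

For (I), suppose $S$ is not small. Then $A_S(a)$ is uniformly distributed over at least $m^{(k-1)r+1}$ sets. By Step 1 and a union bound over $b$ and $S$, the failure probability is at most
$$n^{k-1}\,2^t\,m^{1/2+o(1)}\,m^{-(k-1)r-1}\le m^{-1/4+o(1)}.$$

For (II), consider a tuple that agrees with $a$ in exactly $w<d$ coordinates. At least $t-\binom wr\ge t(1-w/d)$ of its edges lie outside $A_{\mathcal E}(a)$. So the expected number of such cliques is at most
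$$2^d\,m^{d-w}\,p^{\,t(1-w/d)}=2^d\,m^{-(d-w)/d}=o(1).$$

Fix $X$ and $a$ satisfying (I) and (II). Consider the cube of inputs that agree with $X$ outside $A_{\mathcal E}(a)$, with coordinates indexed by $\mathcal E$. For a function $G$ of the input, let $\operatorname{Rel}(G)\subseteq\mathcal E$ be the set of coordinates on which $G$ depends on this cube. By (II), $\psi$ is the conjunction of all the coordinates. Hence
$$\operatorname{Rel}(\psi)=\mathcal E.\tag{4}$$

Property (I) implies:

> $(\dagger)$ If $G$ is determined by some $F_b$ and $|\operatorname{Rel}(G)|\le\Lambda$, then $\operatorname{Rel}(G)$ is small.

Indeed, put $S=\operatorname{Rel}(G)$. Fixing the other cube coordinates as in $X$ does not affect $G$. So $A_S(a)$ is essential at $X$ for $G$, and hence for $F_b$.

**Step 3. Every set $\operatorname{Rel}(F_b^u)$ is small.**

We use induction on $u$. For $u=0$ the set has at most $k-1$ members, so it is small.

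Let $u\ge1$. Under an assignment of all $k$ variables, the value of $\chi_u$ is determined by the $k$ functions $F^{u-1}_{b'}$, where $b'$ omits one entry of the assignment. The induction hypothesis gives
$$|\operatorname{Rel}(\chi_u[b,c])|\le k\sigma\qquad\text{for all }b,c.$$

Fix $b$, and for $0\le c\le n$ put
$$G_c=\big(F_b^{u-1},\ \min(w_u(b),c+1)\big).$$
Each $G_c$ is determined by $F_b$, and $\operatorname{Rel}(G_0)$ is small. For $c\ge1$, the function $G_c$ is determined by $G_{c-1}$ and $\chi_u[b,c]$. So if $\operatorname{Rel}(G_{c-1})$ is small, then $|\operatorname{Rel}(G_c)|\le\sigma+k\sigma=\Lambda$, and $\operatorname{Rel}(G_c)$ is small by $(\dagger)$. Since $G_n=F_b^u$, the induction is complete.

The truth value of the sentence $\psi$ is determined by any one $F_b$. Hence $\operatorname{Rel}(\psi)$ is small, contradicting (4). ∎

## 6. Proof of Theorem 4(b)

Keep $k,r,d,\mathcal E,t$ from Section 5. We name vertices by nested sets, a device from [St, FG].

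### The words

Let $D_0$ be a singleton and let $D_{j+1}$ be the power set of $D_j$. Take $D=D_h$, so that $m=\mathrm{tow}(h)$.

The code of the element of $D_0$ is a single position of *level* $0$. The code of a set in $D_{j+1}$ is a position of level $j+1$, followed by the codes of its members in some fixed order. Since $1+T^3\le4^T$ for integers $T\ge1$, induction shows that codes for $D_j$ have length at most $\mathrm{tow}(j)^2$. Hence codes for $D_h$ have length at most $1+\log^3m$.

The *record* of an edge $(e,c)$ is a *header* position of level $h+1$, followed by the codes of $c(i)$ for $i\in e$. The first position of the code of $c(i)$ carries a predicate $Q_i$.

Concatenate the records of all edges, and let the predicate $L_j$ mark the positions of level at least $j$. The resulting word has length
$$n\le t\,m^r\big(1+r(1+\log^3m)\big)=m^{r+o(1)}.$$
Identifying each edge with its header makes the word a host. An input is a further predicate $X$ on the headers.

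### The sentences

For $j\ge1$, the three-variable formula
$$\mathrm{Ch}_j(x,z):=L_j(x)\wedge\neg L_{j+1}(x)\wedge x<z\wedge L_{j-1}(z)\wedge\neg\exists y\,(x<y\le z\wedge L_j(y))$$
says that $x$ has level $j$ and that $z$ begins one of the codes listed directly under $x$.

Let $\mathrm{Eq}_0$ be true, and define $\mathrm{Eq}_j(x,y)$ as
$$\forall u\,\Big[\big(\mathrm{Ch}_j(x,u)\vee \mathrm{Ch}_j(y,u)\big)\to\exists v\,\big(\mathrm{Opp}_j(x,y,u,v)\wedge \mathrm{Eq}_{j-1}(u,v)\big)\Big],$$
where
$$\mathrm{Opp}_j:=\big(\mathrm{Ch}_j(x,u)\wedge \mathrm{Ch}_j(y,v)\big)\vee\big(\mathrm{Ch}_j(y,u)\wedge \mathrm{Ch}_j(x,v)\big).$$
By induction, on positions of level $j\le h$ this formula expresses equality of the coded elements. It has only one recursive occurrence, so its size is $O(j+1)$. It uses four variables, since the pairs $(x,y)$ and $(u,v)$ can exchange roles at each level.

For $i\in[d]$ put
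$$\mathrm{Same}_i(x,y):=\exists u\,\exists v\,\big(\mathrm{Ch}_{h+1}(x,u)\wedge \mathrm{Ch}_{h+1}(y,v)\wedge Q_i(u)\wedge Q_i(v)\wedge \mathrm{Eq}_h(u,v)\big).$$
This four-variable formula says that $x$ and $y$ are edges which both have an $i$-th coordinate and agree on it. Finally, set
$$\Phi_h:=\exists x_1\cdots\exists x_k\ \bigwedge_{e\in\mathcal E}\exists y\,\Big(X(y)\wedge\bigwedge_{i\in e}\mathrm{Same}_i(x_{\lceil i/r\rceil},y)\Big).$$
This sentence has size $O(h)$. Since $k+1\ge4$, it can be written with $k+1$ variables.

If $\Phi_h$ holds, let $a_i$ be the $i$-th coordinate of $x_{\lceil i/r\rceil}$. The witness $y$ for $e$ must be the edge $(e,a|_e)$, so $a$ is a clique. Conversely, a clique supplies all the witnesses. Thus $\Phi_h$ holds exactly when $X$ has a clique.

By Proposition 8, for large $h$ every $\mathrm{FO}^k$ sentence equivalent to $\Phi_h$ on finite words has size greater than
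$$\sqrt{\log m}=\sqrt{\mathrm{tow}(h-1)}\ge\mathrm{tow}(h-2).$$

### Transfer to $(\mathbb R,<,+1)$

Place the word on the integers $1,\dots,n$, with all predicates false elsewhere. Unlabelled points do not affect $\Phi_h$, so it still expresses the existence of a clique. Suppose that $\psi\in\mathrm{FO}^k$ is equivalent to $\Phi_h$ over $(\mathbb R,<,+1)$ and has size $s\le\frac13\sqrt{\log m}$. We restrict its quantifiers to finite sets.

Fix the input. Every formula of rank $q$ is then equivalent to a Boolean combination of inequalities
$$u-v<c,\qquad u-v\le c,$$
where $u,v$ are free variables or constants in $[n]$, and $c$ is an integer with $|c|\le2^q$. This is clear for atoms. A quantifier is eliminated from a conjunction of such inequalities by comparing each lower bound with each upper bound, which at most doubles the bound on $|c|$.

Put $B=2^s+1$ and
$$U_i=2^{-i}\mathbb Z\cap[-iB,\ n+iB]\qquad(0\le i\le s).$$
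Let $i<s$, and give the free variables of a subformula $\exists x\,\chi$ of $\psi$ values in $U_i$. Its set of witnesses is a Boolean combination of half-lines with endpoints in $U_i+\{-2^s,\dots,2^s\}$. If this set is nonempty, it contains such a point or a point at distance $2^{-i-1}$ from one. Hence it meets $U_{i+1}$.

Therefore relativising each quantifier at nesting depth $i\ge1$ to $U_i$ preserves the truth value of $\psi$ on every input. The sets $U_i$ do not depend on the input. Take as host the relational structure induced on $U_s$, with the $U_i$ as additional unary relations. It has $n2^{O(s)}=m^{r+o(1)}$ elements. The relativised sentence is in $\mathrm{FO}^k$ and has size at most $3s$. This contradicts Proposition 8.

So for large $h$ we have $s>\frac13\sqrt{\log m}\ge\mathrm{tow}(h-2)$.

### A fixed set of predicates

Drop the predicates $L_j$. Mark every original position with a predicate $P$, and insert $j$ positions marked $P'$ after each position of level $j$. Then $L_j(x)$ is expressed by "$P(x)$ holds, and the next $j$ labelled positions exist and are in $P'$". This is an $\mathrm{FO}^3$ formula of size $O(j+1)$.

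After substitution, $\Phi_h$ has size $O(h^2)$ and uses only the predicates $P,P',X,Q_1,\dots,Q_d$. The word grows by a factor of at most $h+2=m^{o(1)}$, so both lower-bound arguments apply unchanged. ∎
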